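\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pl}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\bphi}{\tilde{\boldsymbol{\varphi}}}
\newcommand{\cL}{\mathbf{c}_L}
\newcommand{\sei}{\mathfrak{s}}

\title[Segal's axioms along arbitrary cuts]{Segal's axioms for boundary Liouville CFT along arbitrary cuts and along graphs}
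\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillarmou, Rhodes and Wu proved that the amplitudes of boundary Liouville conformal field theory compose when surfaces are glued along disjoint analytic circles and half-circles. We extend this theorem, for all $\gamma\in(0,2)$, to every compact cut with finitely many components, none of them a point. The cut may branch, have arbitrary angles or be fractal, and only the measure on the boundary fields changes. When the cut is a graph, we show that this measure cannot factorise over the edges. We then restore the factorisation by opening a hole at each vertex and averaging its boundary cosmological constant against the Plancherel measure. This proves the shrinkable boundary condition proposed by Chen, Hung, Jiang and Lao. The renormalised network is a power series in the squared radii of the holes, which converges in the whole unit polydisc and agrees with the Liouville amplitude up to terms of order four in the radii.
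\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In Segal's formulation \cite{Segal}, a Conformal Field Theory (CFT) assigns an amplitude to each Riemann surface with parametrised boundary, and gluing surfaces amounts to integrating over the common boundary values of the field. For Liouville CFT, the path integral was constructed in \cite{DKRV,GRV} on closed surfaces and in \cite{HRV,Wu1} on surfaces with boundary. Segal's axioms were proved by Guillarmou, Kupiainen, Rhodes and Vargas \cite{GKRV} in the first case, and by Guillarmou, Rhodes and Wu \cite{GRW1} in the second. They are the starting point of the conformal bootstrap \cite{GKRV,Wu2,GRW2}.

In these works the cuts are analytic and disjoint, and they meet the boundary at right angles. This is enough for pants decompositions, but it excludes triangulations, ribbon graphs and all rough curves. The purpose of this paper is to remove these restrictions.

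\subsection{Liouville amplitudes}
Fix $\gamma\in(0,2)$ and set
\[ b=\gamma/2,\qquad Q=b+1/b,\qquad \cL=1+6Q^2,\qquad \Delta_\alpha=\tfrac{\alpha}{2}(Q-\tfrac{\alpha}{2}).\]
A \emph{surface with corners} $\Sigma$, in the sense of \cite{GRW1}, has a Neumann boundary $\pl\Sigma_N$ and a Dirichlet boundary $\pl\Sigma_D$. The latter consists of analytically parametrised circles and half-circles, which become analytic circles in the double $\Sigma^{\#2}$ along $\pl\Sigma_N$. The surface carries a constant $\mu\geq0$, a piecewise constant function $\mu_B\geq 0$ on $\pl\Sigma_N$, interior marked points $x_i$ with weights $\alpha_i<Q$, and marked points $s_j\in\pl\Sigma_N$ with weights $\beta_j<Q$.

Its amplitude $\mc A_\Sigma$ is a function of the boundary fields on $\pl\Sigma_D$. A circle carries the Hilbert space $\mc H=L^2(\mu_0)$ and a half-circle the Hilbert space $\mc H_+=L^2(\mu_0^+)$. We write $\mc H_\Sigma$ for their tensor product over $\pl\Sigma_D$, so that $\mc H_\Sigma=\C$ if $\pl\Sigma_D=\emptyset$. The first Seiberg bound reads
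\begin{equation}\label{seiberg}
\sei(\Sigma):=\sum_i\alpha_i+\frac12\sum_j\beta_j-\frac Q2\chi(\Sigma^{\#2})>0 .
\end{equation}
The main theorem of \cite{GRW1} says that gluing along circles and half-circles is given by integration against
\[\bar\mu_0=(\sqrt2\,\pi)^{-1}\mu_0,\qquad \bar\mu_0^+=(2\pi)^{-3/4}\mu_0^+ .\]
The definitions are recalled in Section \ref{sec:back}.

\subsection{Gluing along an arbitrary cut}
Let $\Sigma$ be connected. A \emph{cut} is a non-empty compact set $\mc C\subsetneq\Sigma$, disjoint from $\pl\Sigma_D$, with finitely many connected components, none of which is a point. Nothing else is assumed. In particular $\mc C$ may contain marked points and parts of $\pl\Sigma_N$.

\begin{theorem}\label{th:cut}
Each component of $\Sigma\setminus\mc C$ is conformally equivalent to a surface with corners $\Sigma_f$ with some of its Dirichlet components removed. There is an explicit measure $\mu_{\mc C}$ on the fields $\bphi$ carried by these components such that, for every boundary field $\bphi'$ on $\pl\Sigma_D$,
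\[ \mc A_\Sigma(\bphi')=C\int\prod_f\mc A_{\Sigma_f}(\bphi,\bphi')\,\dd\mu_{\mc C}(\bphi),\]
where $C$ is an explicit Weyl anomaly. The measure $\mu_{\mc C}$ depends only on the seam, that is on the way the pieces are attached along $\mc C$, and not on the pieces themselves. For an analytic circle it is $\bar\mu_0$, and for an analytic half-circle as in \cite{GRW1} it is $\bar\mu_0^+$.
\end{theorem}

Seams are defined in Section \ref{sec:seams}. The precise statement is Proposition \ref{prop:glue}, which includes observables and gives the normalisation of the product when there are infinitely many pieces. If $\mc C$ has zero area and meets $\pl\Sigma_N$ in a set of zero length, then $\mu_{\mc C}$ is Gaussian up to zero modes and does not depend on $\mu,\mu_B$.

\subsection{Gluing along graphs}
Let $\Gamma\subset\Sigma\setminus\pl\Sigma_D$ be a finite graph with smooth edges, whose open edges avoid $\pl\Sigma$ and the marked points. One would like a formula with one Hilbert space for each edge and one tensor for each face. Proposition \ref{prop:nogo} shows that no exact formula of this kind holds for the fields on the edges: at a vertex they are too strongly correlated to have a density with respect to a product measure. Our second theorem gives such a formula after adding one real variable at each vertex.

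\medskip
\noindent\textbf{Holes.} Let $V$ be the set of interior vertices. For $v\in V$, let $\alpha_v$ be the weight of $v$ if it is marked, and $\alpha_v=0$ otherwise. Put $p_v=Q-\alpha_v$. Choose disjoint closed coordinate discs $\{|z_v|\leq1\}$ centred at the vertices and containing no other marked point. We take a metric $g$ which is the model metric $g_\D$ of Section \ref{sub:disc} near each of these discs. For $\eps\in(0,1)^V$, let $\Sigma_\eps$ be $\Sigma$ minus the discs $\{|z_v|<\eps_v\}$. Its metric $g_\eps$ is $|dz_v|^2/|z_v|^2$ on $\{\eps_v\leq|z_v|\leq1\}$ and $g$ elsewhere. The new boundary circles are of Neumann type, with
\[ \mu_B=\kappa\cosh\sigma_v,\qquad \sigma_v\geq0,\qquad \kappa=\sqrt{\mu/\sin(\pi b^2)} .\]

\noindent\textbf{The network.} After an isotopy, the edges of $\Gamma$ become disjoint analytic half-circles $e$ in $\Sigma_\eps$, by \cite[Lemma 2.6]{GRW1}. They cut it into surfaces with corners $\Sigma_{\eps,f}$. For a triangulation these are hexagons. Set
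\begin{equation}\label{network}
\mc Z_{\eps,\sigma}=C_\eps\int\prod_f\mc A_{\Sigma_{\eps,f}}\prod_e\dd\bar\mu_0^+(\tilde\varphi_e),
\end{equation}
where $C_\eps$ is the Weyl anomaly \eqref{weyl} from the metric used on the faces to $g_\eps$.

\medskip
\noindent\textbf{Vertex weights.} Define
\begin{equation}\label{weights}
\varrho_v(\sigma)=\begin{cases}2\sinh(\sigma)\sinh(\sigma/b^2)&\text{if }\alpha_v=0,\\ \cosh(p_v\sigma/b)&\text{if }\alpha_v\neq0,\end{cases}
\qquad
N(p)=\frac12\,\Gamma\Big(\frac pb\Big)\Gamma(1+bp)\Big(\frac{\Gamma(1-b^2)}{\pi\kappa}\Big)^{p/b}.
\end{equation}
For $\sigma=2\pi bP$, the first weight is proportional to the Plancherel density $\sinh(2\pi bP)\sinh(2\pi P/b)$ of $\mc U_q(\mathfrak{sl}(2,\R))$. Let $Z_\D$ be the constant in \eqref{discmass}.

\begin{theorem}\label{th:graph}
Assume $\mu>0$ and \eqref{seiberg}. Then
\[ \mc Z_\eps:=\prod_{v\in V}\frac{\sqrt2\,Z_\D\,\eps_v^{\cL/12-2\Delta_{\alpha_v}}}{N(p_v)}\int_{\R_+^V}\mc Z_{\eps,\sigma}\prod_{v\in V}\varrho_v(\sigma_v)\,\dd\sigma_v\]
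belongs to $\mc H_\Sigma$. As a function of $(\eps_v^2)_{v\in V}$, it extends holomorphically to the unit polydisc. In the norm of $\mc H_\Sigma$,
\[ \mc Z_\eps=\mc A_\Sigma+\mc O\Big(\sum_{\alpha_v=0}\eps_v^4+\sum_{\alpha_v\neq0}\eps_v^2\Big)\qquad\text{as }\eps\to0 .\]
\end{theorem}

The exponent $4$ is optimal for the state attached to an unmarked vertex, see Proposition \ref{prop:hole}.

\subsection{Applications}
\begin{enumerate}
\item \textbf{Corners and ribbon graphs.} Theorem \ref{th:cut} covers polygons with arbitrary angles, cusps and slits. It also covers the gluing of Dirichlet boundaries along sub-arcs, according to a metric ribbon graph.
\item \textbf{Fractal cuts.} The theorem applies to each sample of an SLE curve or of a CLE carpet.
\item \textbf{State sums.} Chen, Hung, Jiang and Lao \cite{CHJL} proposed to write the Liouville partition function as a state sum over a triangulation, and \cite{GRW1} mentions a rigorous derivation as a possible future application. The proposal rests on the claim that a hole averaged against the Plancherel measure disappears as it shrinks. Theorem \ref{th:graph} proves this claim. For $\gamma<\sqrt2$, the network \eqref{network} can be further expanded in boundary structure constants and conformal blocks by \cite{GRW2}. We do not discuss the three-dimensional interpretation given in \cite{CHJL}.
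\end{enumerate}

\subsection{Organisation of the paper and relation to earlier work}
Section \ref{sec:back} recalls what we use from \cite{GRW1}. Sections \ref{sec:seams} and \ref{sec:gluing} prove Theorem \ref{th:cut}, by comparing $\Sigma$ with the surface obtained when the pieces are replaced by discs. The analytic gluing theorem is an input of the proof. The comparison of free fields on surfaces that agree on a collar is in the spirit of Dub\'edat \cite{Dub}, and attaching the state space to a germ along the cut is in the spirit of Kontsevich and Segal \cite{KS}. One cannot expect to keep $\mu_0$ for rough curves: among quasisymmetric reparametrisations, only the Weil--Petersson ones preserve its measure class \cite{FS}.

Section \ref{sec:holes} proves Theorem \ref{th:graph}. The idea of closing holes by a sum over boundary conditions comes from physics, see \cite{HW,BR} for rational theories. There, as in \cite{CHJL}, the averaged hole is described as the vacuum Ishibashi state, which suggests the exponent $4$. We do not use Virasoro descendants, and we do not identify the higher coefficients of the series with them. We obtain the series from Wu's annulus formula \cite{Wu2} and the cross theorem for separately holomorphic functions. The term of order $\eps^2$ is then computed with the theorem of Chhaibi and Najnudel \cite{CN}. It appears as a residue, which is a form of Zamolodchikov's first equation of motion \cite{Zam}; compare \cite{BW}. The appendices contain the Markov property and the estimates on Gaussian Multiplicative Chaos (GMC).

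\section{Background and notations}\label{sec:back}

\subsection{Surfaces and fields}
Let $\D$ be the open unit disc, $\T$ its boundary, and $\D^+=\D\cap\{\Im z\geq0\}$. We orient the parametrisations of Dirichlet components so that they extend holomorphically to collars $\{r_0\leq|z|\leq1\}$, or to the upper halves of these collars. Two components are then glued by $z\mapsto 1/z$ for circles and by $z\mapsto-1/z$ for half-circles. The induced reflections of boundary fields preserve $\mu_0,\mu_0^+$ and are left implicit. All metrics are \emph{admissible}: they extend smoothly and symmetrically to the double, and equal $|dz|^2/|z|^2$ near $\pl\Sigma_D$.

Fix $s\in(0,1/2)$. A boundary field is an element $\tilde\varphi=c+\varphi$ of $H^{-s}(\T)$, where $c$ is its mean. On a half-circle it is required to be even. We have $\mu_0=\dd c\otimes\P_\T$, where under $\P_\T$ the Fourier coefficients $\hat\varphi(n)$, $n\geq1$, are independent centred complex Gaussians with $\E|\hat\varphi(n)|^2=1/(2n)$. The measure $\mu_0^+$ is defined in the same way with real Gaussians.

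Fields in conformal metrics are always identified by $\phi_{e^\omega g}=\phi_g-\frac Q2\omega$. With this convention, the GMC measures
\[M_\gamma=\lim_{\delta\to0}\delta^{\gamma^2/2}e^{\gamma\phi_{g,\delta}}\,\dd\mathrm v_g,\qquad M_{\gamma,\pl}=\lim_{\delta\to0}\delta^{\gamma^2/4}e^{b\phi_{g,\delta}}\,\dd\ell_g\]
do not depend on the metric. Here $\phi_{g,\delta}$ is the circle average. For a Borel set $U\subset \Sigma$ we write
\[W_U=\exp\Big(-\mu M_\gamma(U)-\int_{U\cap\pl\Sigma_N}\mu_B\,\dd M_{\gamma,\pl}\Big).\]

\subsection{Amplitudes}
Let $\Sigma$ be connected with $\pl\Sigma_D\neq\emptyset$. Let $X$ be the Gaussian Free Field (GFF) with mixed boundary conditions, let $P\bphi$ be the harmonic extension of $\bphi$, and put $\phi=X+P\bphi$. The \emph{free measure} is
\[\mc M^{\bphi}_{\Sigma,g}(F)=\det(\Delta_{g,m})^{-\frac12}e^{-\frac12(\bphi,(\mathbf D_\Sigma-\mathbf D)\bphi)_2}\,\E\Big[F(\phi)\prod_iV_{\alpha_i}(x_i)\prod_jV_{\beta_j/2}(s_j)\,e^{-\frac Q{4\pi}\int_\Sigma K_g\phi\,\dd\mathrm v_g}\Big].\]
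The notation is that of \cite[Definition 5.8]{GRW1}: $\mathbf D_\Sigma$ is the Dirichlet-to-Neumann map, $\mathbf D$ is the multiplier $|n|$, and the vertex operators $V_\alpha$ act by the Girsanov transform. Since $\mathbf D_\Sigma-\mathbf D$ is smoothing, this is a finite measure for \emph{every} $\bphi$.

If $\pl\Sigma_D=\emptyset$, then $\phi=c+X$ with $X$ the Neumann GFF of zero mean, $c$ is integrated over $\R$, and the prefactor is $\frac1{2\pi}(\mathrm v_g(\Sigma)/\det'\Delta_{g,N})^{1/2}$. The factor $\frac1{2\pi}$ is absent from \cite{GRW1}. We include it so that the gluing constants are the same in all cases. For disconnected surfaces we take products. The amplitudes are
\[\mc A_{\Sigma,g}(F,\bphi)=\mc M_{\Sigma,g}^{\bphi}(FW_\Sigma)\in[0,\infty],\qquad \mc A_{\Sigma}(\bphi)=\mc A_{\Sigma,g}(1,\bphi).\]
For $U\subset\Sigma$ and a smooth function $\omega$, let
\[\mc S_U(g,\omega)=\frac{\cL}{96\pi}\int_U(|d\omega|_g^2+2K_g\omega)\,\dd\mathrm v_g-\sum_{x_i\in U}\Delta_{\alpha_i}\omega(x_i)-\frac12\sum_{s_j\in U}\Delta_{\beta_j}\omega(s_j).\]
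We use the following three results.

\medskip
\noindent\textbf{Weyl covariance} (\cite[Proposition 5.9]{GRW1}, and \cite{GRV,Wu1} if $\pl\Sigma_D=\emptyset$). If $g$ and $e^\omega g$ are admissible, then
\begin{equation}\label{weyl}
\mc M^{\bphi}_{\Sigma,e^\omega g}=e^{\mc S_\Sigma(g,\omega)}\mc M^{\bphi}_{\Sigma,g}.
\end{equation}

\noindent\textbf{Analytic gluing} (\cite[Proposition 6.1]{GRW1}). Let $\Sigma_1,\Sigma_2$ be glued along some circles and half-circles, and let $\bar\mu$ be the corresponding product of copies of $\bar\mu_0$ and $\bar\mu_0^+$. As measures on the restrictions of the field to $\Sigma_1$ and $\Sigma_2$,
\begin{equation}\label{glue}
\mc M_{\Sigma_1\#\Sigma_2}^{\bphi_1,\bphi_2}=\int\mc M_{\Sigma_1}^{\xi,\bphi_1}\otimes\mc M_{\Sigma_2}^{\xi,\bphi_2}\,\dd\bar\mu(\xi)\qquad\text{for all }\bphi_1,\bphi_2.
\end{equation}
The proof in \cite{GRW1} consists of the Markov property, a Gaussian density and an identity between determinants. It uses neither the potential nor \eqref{seiberg}. Disconnected surfaces are glued one component at a time.

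\medskip
\noindent\textbf{Integrability} (\cite[Proposition 5.12]{GRW1}). Let $\Sigma$ be connected, $\pl\Sigma_D\neq\emptyset$ and $\mu>0$. Let $\bar c$ be the average of the zero modes $c_j$, circles being counted twice. There is $a_0>0$ such that for every $R>0$, almost everywhere,
\begin{equation}\label{integr}
\mc A_\Sigma(\bphi)\leq e^{\sei(\Sigma)\min(\bar c,0)-R\max(\bar c,0)-a_0\sum_j(c_j-\bar c)^2}A_R(\boldsymbol\varphi),
\end{equation}
where $A_R$ is a square integrable function of the centred fields.

\subsection{Discs}\label{sub:disc}
Fix a smooth radial metric $g_\D=e^{\omega_0}|dz|^2$ with $\omega_0(0)=0$, equal to $|dz|^2/|z|^2$ for $|z|\geq1/2$. On $\D$ and on $\D^+$ we have $\mathbf D_\Sigma=\mathbf D$, and the curvature term shifts $X$ by $-\frac Q2\omega_0$. Hence, without marked points,
\begin{equation}\label{discmass}
\mc M_\D^{\tilde\varphi}(1)=Z_\D e^{-Qc},\qquad \mc M_{\D^+}^{\tilde\varphi}(1)=Z_{\D^+}e^{-Qc/2},\qquad Z_\bullet=\det(\Delta_{\bullet,g_\D,m})^{-\frac12}e^{\frac{Q^2}{16\pi}\int_\bullet|d\omega_0|^2}.
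\end{equation}
Under the normalised free measure, the field in the metric $|dz|^2$ has the law of $X+P\tilde\varphi$.

\section{Seams}\label{sec:seams}

\subsection{Gluing of surfaces along a seam}

\begin{definition}[\textbf{Seam}]
A seam consists of a compact Riemann surface $S$ with $\pl S_D=\emptyset$, and of a finite or countable family of injective holomorphic maps $\psi_j:\D_j\to S$, $j\in\mc J$, with disjoint images. Either $\D_j=\D$ and $\psi_j^{-1}(\pl S)=\emptyset$, or $\D_j=\D^+$ and $\psi_j^{-1}(\pl S)=(-1,1)$. Each component of $S$ contains at least one image. The cut is $\mc C=S\setminus\bigcup_j\psi_j(\D_j)$. All marked points of $S$ lie in $\mc C$, and $\mu_B$ is given on $\mc C\cap\pl S$.
\end{definition}

The maps $\psi_j$ need not extend continuously to $\T$. Let $\mc J_0\subset\mc J$ be finite; if $\mc J$ is finite one can take $\mc J_0=\mc J$. Let $\Sigma'$ be a possibly disconnected surface with corners, some of whose Dirichlet components are indexed by $\mc J_0$, the $j$-th one being of the same type as $\D_j$. Denote their parametrisations by $\zeta_j$. For $r<1$ close to $1$, let
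\begin{itemize}
\item $D=\bigsqcup_{j\in\mc J_0}\D_j$, and let $D_r$ and $\A$ be its parts $\{|z|\leq r\}$ and $\{r<|z|<1\}$;
\item $\Sigma'_r$ be $\Sigma'$ minus the collars $\zeta_j(\{r<|z|\leq1\})$, which contain no marked point;
\item $\Omega$ be the closure of $S\setminus D_r$, where $D$ is viewed in $S$ through the $\psi_j$.
\end{itemize}
These are bounded by the analytic curves $|z|=r$, and
\begin{equation}\label{four}
S=\Omega\#D_r,\qquad D=\A\#D_r,\qquad \Sigma'=\A\#\Sigma'_r,\qquad \Sigma:=\Omega\#\Sigma'_r .
\end{equation}
The last formula defines the surface $\Sigma$ obtained by \emph{gluing $\Sigma'$ along the seam}. It does not depend on $r$ and it contains $\mc C$. The complement of $\mc C$ consists of $\Sigma'$ without its glued components, and of the discs $\D_j$ with $j\notin\mc J_0$.

\begin{lemma}\label{lem:exist}
Every cut $\mc C$ of a connected surface with corners $\Sigma$ arises in this way.
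\end{lemma}

\begin{proof}
Cap the boundary circles of $\Sigma^{\#2}$ with discs. This gives a closed surface $\hat\Sigma$ with an antiholomorphic involution $\tau$. Let $\hat{\mc C}=\mc C\cup\tau\mc C$. By duality, $H_1(\hat\Sigma\setminus\hat{\mc C})\simeq\check H^1(\hat\Sigma,\hat{\mc C})$. This group has finite rank, by the exact sequence $\check H^0(\hat{\mc C})\to\check H^1(\hat\Sigma,\hat{\mc C})\to H^1(\hat\Sigma)$. So every component of $\hat\Sigma\setminus\hat{\mc C}$ has finite topological type, and all but finitely many are simply connected and contain no cap and no marked point.

Each end is conformally an annulus of finite modulus or a punctured disc. An injective holomorphic map from a punctured disc to $\hat\Sigma$ extends to the puncture, whose image would be isolated in $\hat{\mc C}$. Hence there are no punctures, and each component is the interior of a compact bordered surface.

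The involution extends to the borders. It reverses the orientation of each border circle that it preserves, so such a circle has a collar coordinate in which $\tau(z)=\bar z$. The components of $\Sigma\setminus\mc C$ are therefore surfaces with corners with some Dirichlet components removed, and all but finitely many are unmarked copies of $\D$ or $\D^+$. Let $\Sigma'$ be a finite union of components containing all the others. Then $S$ is obtained from $\Sigma$ by replacing $\Sigma'_r$ with $D_r$.
\end{proof}

\subsection{The measure of a seam}
Fix a metric $g_0$ on $S$. The following form of the Markov property is proved in Appendix \ref{app:markov}. Independence under the infinite measure $\mc M_{S,g_0}$ means that this measure is the corresponding product.

\begin{proposition}\label{prop:markov}
Under $\mc M_{S,g_0}$ we have, for all $j\in\mc J$,
\[\phi\circ\psi_j+Q\log|d\psi_j|_{g_0}=X_j+P\tilde\varphi_j .\]
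Here $\tilde\varphi_j\in H^{-s}(\T)$, and it is even if $\D_j=\D^+$. The $X_j$ are GFFs on the $\D_j$ with Dirichlet condition on $\T$. They are independent of each other and of the pair $((\tilde\varphi_j)_j,W_{\mc C})$.
\end{proposition}

\begin{definition}[\textbf{Seam measure}]\label{def:mu}
With $\bphi=(\tilde\varphi_j)_{j\in\mc J}$, the measure $\mu_{\mc C}$ is defined by
\[\int F\,\dd\mu_{\mc C}=\mc M_{S,g_0}\Big(F(\bphi)\,W_{\mc C}\prod_{j\in\mc J_0}\mc M_{\D_j}^{\tilde\varphi_j}(1)^{-1}\Big).\]
\end{definition}

This definition does not involve $\Sigma'$. If $\mc C$ has zero area and $\mc C\cap\pl S$ has zero length, then $W_{\mc C}=1$ almost everywhere. By \eqref{discmass}, $\mu_{\mc C}$ is then Gaussian up to one zero mode for each component of $S$.

For an analytic circle or half-circle, $S$ is made of two copies of $(\D,g_\D)$ or of $(\D^+,g_\D)$. By \eqref{glue}, $\mu_{\mc C}$ is then $\bar\mu_0$ or $\bar\mu_0^+$, carried by the diagonal $\tilde\varphi_1=\tilde\varphi_2$.

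\section{Gluing of amplitudes}\label{sec:gluing}

\subsection{Gluing along a seam}
Let $g'$ be a metric on $\Sigma'$, and take $r>1/2$ so large that $g'$ is cylindrical on a neighbourhood of $\bar\A$. Let $g$ be a metric on $\Sigma$ equal to $g_0$ on $\Omega$. This is no restriction, by \eqref{weyl}. Write $g=e^\omega g'$ on $\Sigma'$ and $g_0=e^{\omega'}g_\D$ on $D$, and set
\[ C=\exp\big(\mc S_{\Sigma'_r}(g',\omega)-\mc S_{D_r}(g_\D,\omega')\big).\]
Each term in the exponent may diverge as $r\to1$. Their difference does not change as $r$ increases, since $\omega=\omega'$ on $\A$.

\begin{proposition}\label{prop:glue}
Let $F'\geq0$ be a measurable function of the field on $\Sigma'$. For $j\notin\mc J_0$, let $F_j$ be a measurable function of the field on $\D_j$ with values in $[0,1]$. For every boundary field $\bphi'$ on $\pl\Sigma_D$,
\[\mc A_{\Sigma,g}\Big(F'\prod_{j\notin\mc J_0}F_j,\bphi'\Big)=C\int\mc A_{\Sigma',g'}(F',\bphi,\bphi')\prod_{j\notin\mc J_0}\frac{\mc A_{\D_j,g_\D}(F_j,\tilde\varphi_j)}{\mc M^{\tilde\varphi_j}_{\D_j}(1)}\;\dd\mu_{\mc C}(\bphi).\]
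\end{proposition}

Together with Lemma \ref{lem:exist} and the remarks after Definition \ref{def:mu}, this proves Theorem \ref{th:cut}.

\begin{proof}
We first change the metrics. Let $\vartheta$ be a smooth cutoff which equals $1$ near $\Sigma'_r$ and near $D_r$, is radial on $\A$, and vanishes near $|z|=1$. Replace $g$ and $g_0$ by $e^{-\vartheta\omega}g$ and $e^{-\vartheta\omega'}g_0$. By \eqref{weyl}, this divides $\mc M_\Sigma$ and $\mu_{\mc C}$ by two constants. The contributions of $\Omega$ to these constants agree, so their ratio is $C$. We may thus assume that $g=g'$ near $\Sigma'_r$, that $g_0=g_\D$ near $D_r$, and that $C=1$. The four gluings in \eqref{four} are now gluings of admissible metrics.

Let $\xi$ denote the boundary fields on the curves $|z|=r$. On $\Omega$ or on $\A$, the Fourier coefficients of $\xi$ are almost surely the limits of those of the field on the circles $|z|=r+2^{-k}$. So $\xi$ is a measurable function of the restriction $\phi_\A$, and it is the same function in both cases. Define the kernel
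\[\mc R(\xi,\dd\phi')=\mc M_{\Sigma'_r}^{\xi,\bphi'}(\dd\phi')\big/\mc M^\xi_{D_r}(1).\]
Apply \eqref{glue} to $\Omega\#\Sigma'_r$ and to $\Omega\#D_r$, and in the second formula integrate out the field on $D_r$. Then do the same with $\A$ in place of $\Omega$. Comparing the results gives
\begin{align}
\mc M_\Sigma^{\bphi'}(\dd\phi_\Omega,\dd\phi')&=\mc M_S(\dd\phi_\Omega)\,\mc R(\xi,\dd\phi'),\label{rep1}\\
\mc M_{\Sigma'}^{\bphi,\bphi'}(\dd\phi_\A,\dd\phi')&=\mc M_D^{\bphi}(\dd\phi_\A)\,\mc R(\xi,\dd\phi').\label{rep2}
\end{align}
It is essential that \eqref{rep2} holds for every $\bphi$, because $\mu_{\mc C}$ may be singular with respect to $\bar\mu$.

The field is locally in $H^{-s}$ with $s<1/2$, so it is determined by its restrictions to the two sides of the curves $|z|=r$. Put $G(\phi_\A)=\int(F'W_{\Sigma'})(\phi_\A,\phi')\,\mc R(\xi,\dd\phi')$. Since $W_\Sigma=W_{\mc C}W_{\Sigma'}\prod_{j\notin\mc J_0}W_{\D_j}$, formula \eqref{rep1} shows that the left side of the statement is
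\[\mc M_S\Big(W_{\mc C}\,G(\phi_\A)\prod_{j\notin\mc J_0}F_jW_{\D_j}\Big).\]
By Proposition \ref{prop:markov} and Section \ref{sub:disc}, given $(\bphi,W_{\mc C})$ the fields on the $\D_j$ are independent, with laws $\mc M_{\D_j}^{\tilde\varphi_j}/\mc M_{\D_j}^{\tilde\varphi_j}(1)$. The last expression is therefore
\[\int\mc M_D^{\bphi}(G)\prod_{j\notin\mc J_0}\frac{\mc A_{\D_j,g_\D}(F_j,\tilde\varphi_j)}{\mc M^{\tilde\varphi_j}_{\D_j}(1)}\;\dd\mu_{\mc C}(\bphi).\]
Finally, $\mc M_D^{\bphi}(G)=\mc A_{\Sigma',g'}(F',\bphi,\bphi')$ by \eqref{rep2}.
\end{proof}

\subsection{An obstruction at the vertices}
By the trace of the field on an arc we mean the family of its averages over dyadic sub-arcs.

\begin{proposition}\label{prop:nogo}
Let $e,e'$ be two smooth arcs with a common endpoint $v$ in the interior of $\Sigma$, and let $0<\mc A_\Sigma(\bphi')<\infty$. Under $\mc A_{\Sigma,g}(\cdot,\bphi')$, the joint law of the traces on $e$ and $e'$ is not absolutely continuous with respect to any product of $\sigma$-finite measures.
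\end{proposition}

A gluing formula which integrates the traces independently on each edge, and which holds for all observables, would provide such a density. So there is no such formula.

\begin{proof}
Parametrise the arcs by length from $v$, and let $\xi_k,\xi'_k$ be the averages of $\phi$ over $[2^{-k-1},2^{-k}]$. Under the free measure, with $c$ fixed if $\pl\Sigma_D=\emptyset$, the field is Gaussian. Near $v$ it has covariance $-\log d(x,y)+\mc O(1)$ and mean $-\alpha_v\log d(x,v)+\mc O(1)$. Hence $\xi_k-\xi_k'$ has bounded mean and variance, while $\operatorname{Var}\xi_k=k\log2+\mc O(1)$.

By the Borel--Cantelli lemma, the event $E=\{|\xi_k-\xi_k'|\leq\log k\text{ for all large }k\}$ has full measure. For any fixed sequence $(y_k)$ we have $\P(|\xi_k-y_k|\leq\log k)\to0$. So each section of $E$ is null for the law of the first trace. Both facts persist after multiplication by $W_\Sigma$.

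Suppose that the joint law is $f\cdot m\otimes m'$. On the set where $\int f\,\dd m'>0$, the measure $m$ is equivalent to the law of the first trace. Fubini's theorem then gives $E$ measure zero, a contradiction.
\end{proof}

\section{Holes and gluing along graphs}\label{sec:holes}

In this section $\mu>0$. For $a\in\R$, let $\mc H_a=e^{a|c|}\mc H$. Its dual for the pairing $\int uv\,\dd\mu_0$ is $\mc H_{-a}$. We write $\|\cdot\|_r$ for the norm of $L^r(\P_\T)$, with $c$ fixed.

\subsection{The state of a hole}
We use the coordinates $z=e^{-t+i\theta}$ and the metric $dt^2+d\theta^2$. Write the field as $c+B_t+\eta_t(\theta)$, where $B_0=0$, $\eta_0=\varphi$, and $\eta_t$ has zero mean. Let $m(\dd t)$ be the projection of the GMC of $\eta$ on the $t$-axis, and set
\[A_t=\mu\int_0^te^{\gamma(c+B_r)}\,m(\dd r).\]

\noindent\textbf{The disc.} Under $\E^p$, let $B$ be a Brownian motion with drift $-p$. Let $\eta$ be an independent Ornstein--Uhlenbeck process started from $\varphi$, whose $n$-th mode relaxes at rate $n$ and whose reversible law is $\P_\T$. Its semigroup is denoted by $e^{-t\mathbf P}$. If $\varphi$ has law $\P_\T$, then $\E\,m(\dd t)=2\pi\,\dd t$. By Section \ref{sub:disc} and Girsanov's theorem, the amplitude of $(\D,g_\D)$ with weight $\alpha=Q-p$ at $0$ is
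\begin{equation}\label{discamp}
Z_\D\Psi_p,\qquad \Psi_p=e^{-pc}U_p,\qquad U_p=\E^p[e^{-A_\infty}].
\end{equation}

\noindent\textbf{The hole.} Consider the cylinder $[0,T]\times\T$, with Dirichlet condition at $t=0$ and Neumann condition at $t=T$. Put $q=e^{-2T}$. The Dirichlet determinant of this cylinder is $\frac T\pi e^{-T/6}\prod_n(1-q^n)^2$, see \cite[Appendix B]{GRW1}. By doubling, the mixed determinant is $2e^{-T/6}\prod_n(1+q^n)^2$. The Dirichlet-to-Neumann map is the multiplier $|n|\tanh(|n|T)$. So the amplitude with $\mu_B=\kappa\cosh\sigma$ is
\begin{equation}\label{holeamp}
2^{-1/2}e^{T/12}\Phi_{T,\sigma},\qquad \Phi_{T,\sigma}=\rho_T(\varphi)\,\E\big[e^{-A_T-\kappa L\cosh\sigma}\big],\qquad
\rho_T=\prod_{n\geq1}\frac{\exp\big(\frac{2nq^n}{1+q^n}|\hat\varphi(n)|^2\big)}{1+q^n}.
\end{equation}
Here the expectation is over the mixed GFF, under which $B$ is a standard Brownian motion independent of $\eta$. The boundary length is $L=e^{b(c+B_T)}Y$, where $Y$ is the mass of the boundary GMC of $\eta_T$.

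The function $\rho_T$ is a probability density with respect to $\P_\T$. If $\varphi$ has law $\rho_T\P_\T$, the $n$-th mode of $\eta$ has covariance $\frac1{2n}(e^{-n|t-t'|}+e^{-n(2T-t-t')})$. This means that $(\eta_{T-t})_t$ is the Ornstein--Uhlenbeck process started from a field $\eta_T$ with covariance $-2\log|e^{i\theta}-e^{i\theta'}|$. In particular $\E Y=2\pi$.

For $p\in\C$ define
\[I_p(q)=e^{-p^2T/2}\int_0^\infty\cosh(p\sigma/b)\,\Phi_{T,\sigma}\,\dd\sigma .\]

\begin{proposition}\label{prop:hole}
Let $a>p>0$.\\
1) The map $q\mapsto I_p(q)$ extends holomorphically from $(0,1)$ to $\D$, with values in $\mc H_a$.\\
2) We have $I_p(0)=N(p)\Psi_p$ and $\pl_qI_Q(0)=I_{Q-\gamma}(0)$.\\
3) The coefficient of $q^2$ in $I_Q(q)-qI_{Q-\gamma}(q)$ is not zero.
\end{proposition}

Note that $Q-\gamma=1/b-b$ is positive.

\begin{proof}[Proof of Theorem \ref{th:graph}]
By \eqref{weyl} and \cite[Propositions 6.1 and 6.3]{GRW1}, the network \eqref{network} is the amplitude of $(\Sigma_\eps,g_\eps)$. We may assume $V\neq\emptyset$. Let $\Sigma^\circ$ be $\Sigma$ minus the discs $\{|z_v|<1\}$, with Dirichlet condition on the new circles. Put
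\[\mc L\big((u_v)_v\big)=\int\mc A_{\Sigma^\circ}\prod_{v}u_v(\tilde\varphi_v)\,\dd\bar\mu_0(\tilde\varphi_v).\]
We have $\sei(\Sigma^\circ)=\sei(\Sigma)+\sum_vp_v$, so we can choose $a_v>p_v$ with $\sum_va_v<\sei(\Sigma^\circ)$. By \eqref{integr}, the function $\mc A_{\Sigma^\circ}\prod_ve^{a_v|c_v|}$ is square integrable. Hence $\mc L$ is a bounded multilinear map from $\prod_v\mc H_{a_v}$ to $\mc H_\Sigma$.

By \eqref{glue} and \eqref{discamp}, $\mc A_\Sigma=\mc L((Z_\D\Psi_{p_v})_v)$. Next we use the identities
\[\frac{\cL}{12}-2\Delta_{Q-p}=\frac1{12}+\frac{p^2}2,\qquad Q^2-(Q-\gamma)^2=4,\qquad 2\sinh\sigma\sinh\frac{\sigma}{b^2}=\cosh\frac{Q\sigma}b-\cosh\frac{(Q-\gamma)\sigma}b .\]
With \eqref{glue}, \eqref{holeamp} and Tonelli's theorem, they give $\mc Z_\eps=\mc L((Z_\D u_v)_v)$, where $q_v=\eps_v^2$ and
\[u_v=\frac{I_{p_v}(q_v)}{N(p_v)}\quad\text{if }\alpha_v\neq0,\qquad u_v=\frac{I_Q(q_v)-q_vI_{Q-\gamma}(q_v)}{N(Q)}\quad\text{if }\alpha_v=0 .\]
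The theorem now follows from parts 1) and 2) of Proposition \ref{prop:hole}.
\end{proof}

The rest of this section proves Proposition \ref{prop:hole}.

\subsection{Probabilistic representation}
Let $p>0$ and $\nu=p/b$. Two classical integrals for the Bessel function $K_\nu$ give
\[\int_0^\infty e^{-x\cosh\sigma}\cosh(\nu\sigma)\,\dd\sigma=\frac{\Gamma(\nu)}2\Big(\frac2x\Big)^\nu k_\nu(x),\qquad k_\nu(x)=\frac1{\Gamma(\nu)}\int_0^\infty y^{\nu-1}e^{-y-\frac{x^2}{4y}}\,\dd y\leq1.\]
By the Fyodorov--Bouchaud formula \cite{Remy,CN}, $\E Y^{-\nu}=(2\pi)^{-\nu}\Gamma(1+b^2\nu)\Gamma(1-b^2)^\nu$. Thus $N(p)=\frac12\Gamma(\nu)(2/\kappa)^\nu\,\E Y^{-\nu}$.

Let $\Q_T$ be the law of $(B,\eta)$ on $[0,T]$ obtained by giving $\varphi$ the law $\rho_T\P_\T$ and weighting by $e^{-pB_T-p^2T/2}Y^{-\nu}/\E Y^{-\nu}$. Under $\Q_T$, the process $B$ has drift $-p$ and is independent of $\eta$. Let $\chi_T$ be the density of $\eta_0$ with respect to $\P_\T$; it depends on $p$. Then
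\begin{equation}\label{J}
J_p(q):=\frac{e^{pc}I_p(q)}{N(p)}=\chi_T(\varphi)\,\Q_T\big[k_\nu(\kappa L)e^{-A_T}\,\big|\,\eta_0=\varphi\big]\leq\chi_T(\varphi).
\end{equation}
The weight $Y^{-\nu}$ only changes the initial law of the reversed process. Therefore $\chi_{T+t}=e^{-t\mathbf P}\chi_T$. By reversibility, for $t<T$ the law of $(\eta_r)_{r\leq t}$ under $\Q_T$ has density $\chi_{T-t}(\eta_t)$ with respect to the stationary process.

The next two lemmas are proved in Appendix \ref{app:gmc}. Let
\[h(\varphi)=|\hat\varphi(1)|^2-\tfrac12,\qquad \lambda(p)=\frac{2(Q-p)}{Q+p}.\]

\begin{lemma}\label{lem:chi}
For all $T>0$, $\chi_T\in L^2(\P_\T)$. In this space, $\chi_T=1+\lambda(p)\,q\,h+q^2h'+\mc O(q^3)$ as $T\to\infty$, for some function $h'$. If $p=Q$, then $h'\neq0$.
\end{lemma}

\begin{lemma}\label{lem:approx}
Let $\delta=\min(\gamma/4,p)$. For all $c\in\R$, $T\geq2$ and $0\leq t<T$,
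\[\big\|J_p(q)-\E^p[\chi_{T-t}(\eta_t)e^{-A_t}]\big\|_1+\big\|U_p-\E^p[e^{-A_t}]\big\|_1\leq C_p\,T\,e^{\delta(c-pt/2)}.\]
\end{lemma}

\subsection{Analyticity in the radius}
We use two known results. The first is Wu's formula for the annulus with Neumann boundary \cite[Theorem 1.3]{Wu2}, valid for all $\gamma\in(0,2)$. Let $\mc A_T$ be the partition function of $[0,T]\times\T$ with boundary constants $\kappa\cosh\sigma$ and $\kappa\cosh\sigma'$. With the derivatives taken inside the path integral,
\[\pl_\sigma\pl_{\sigma'}\mc A_T=\frac{{\rm const}\cdot e^{T/12}}{\prod_n(1-e^{-2nT})}\int_0^\infty\pl_\sigma U^\sigma_{\rm FZZ}(Q+iy)\,\pl_{\sigma'}U^{\sigma'}_{\rm FZZ}(Q-iy)\,e^{-Ty^2/2}\,\dd y .\]
The FZZ one-point constant \cite{ARS} on the disc is $U^\sigma_{\rm FZZ}(Q+iy)=\Gamma(1+iby)\Gamma(iy/b)\cos(y\sigma/b)$, up to a constant and a phase which cancels in the product.

Write $\dot\Phi=\pl_\sigma\Phi$, let $\mathsf p(n)$ be the number of partitions of $n$, and let $q'=e^{-2T'}$. By \eqref{glue} and \eqref{holeamp}, Wu's formula reads
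\begin{equation}\label{gram}
\int\dot\Phi_{T,\sigma}\dot\Phi_{T',\sigma'}\,\dd\mu_0=\sum_{n\geq0}\mathsf p(n)(qq')^n\int_0^\infty\sin\frac{y\sigma}b\,\sin\frac{y\sigma'}b\,e^{-(T+T')y^2/2}\,w(y)\,\dd y,
\end{equation}
where $w(y)$ is a positive multiple of $y^2/(\sinh(\pi by)\sinh(\pi y/b))$.

The second result is the cross theorem of Siciak and Zahariuta, see \cite{JP}. Let $O_1,O_2\subset\C$ be domains and let $E_i\subset O_i$ be locally regular sets, with relative extremal functions $\omega_i$. Then every separately holomorphic function on $(O_1\times E_2)\cup(E_1\times O_2)$ extends holomorphically to $\{\omega_1(p)+\omega_2(q)<1\}$. A subset of full length in a line or in an open segment is locally regular.

\begin{lemma}\label{lem:holo}
For every $a>0$, the map $(p,q)\mapsto J_p(q)$ extends holomorphically to $\{\Re p>0\}\times\D$, with values in $\mc H_a$.
\end{lemma}

This implies part 1) of Proposition \ref{prop:hole}.

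\begin{proof}
\emph{Step 1: real $q$.} Let $p'>|\Re p|$. Since $|\cosh(p\sigma/b)|\leq\cosh(p'\sigma/b)$, the bound \eqref{J} at $p'$ gives
\begin{equation}\label{bound}
|I_p(q)|\leq Ce^{-p'c}\chi_T ,
\end{equation}
with $C$ locally bounded in $(p,T)$. The norm $\|\chi_T\|_2$ is finite and non-increasing in $T$. Hence, for $q\in(0,1)$, the map $p\mapsto I_p(q)\in\mc H_a$ is holomorphic for $|\Re p|<a$, and $p\mapsto e^{pc}I_p(q)\in\mc H_a$ is holomorphic for $\Re p>-a/2$.

\emph{Step 2: imaginary $p$.} By \eqref{gram}, the functions $\dot\Phi_{T,\sigma}$ lie in $\mc H$, with norms bounded in $\sigma$. Moreover, the rule
\[\dot\Phi_{T,\sigma}\longmapsto\big((y,n)\mapsto\sin(y\sigma/b)e^{-Ty^2/2}q^n\big)\]
extends to an isometry from their closed span into $L^2(w\,\dd y\otimes\mathsf p)$. For $v\in\mc H$, let $\hat v(y,n)$ be the image of the projection of $v$ on this span. Put
\[\|\hat v(y)\|^2=\sum_n\mathsf p(n)|\hat v(y,n)|^2,\qquad \Xi_v(y,q)=\sum_n\mathsf p(n)\hat v(y,n)q^n .\]
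Then $\int\|\hat v(y)\|^2w\,\dd y\leq\|v\|^2_{\mc H}$. If $\|\hat v(y)\|<\infty$, the series $\Xi_v(y,\cdot)$ converges in $\D$ and is bounded by $\|\hat v(y)\|\prod_n(1-|q|^{2n})^{-1/2}$.

Let $v\in\mc H_{-a/2}$ and $F(\sigma)=\int\Phi_{T,\sigma}v\,\dd\mu_0$. This even function is integrable by \eqref{J}. By the isometry,
\[F'(\sigma)=\int_0^\infty\sin(y\sigma/b)\,e^{-Ty^2/2}\,\Xi_v(y,q)\,w(y)\,\dd y .\]
Fourier inversion gives, for each $q\in(0,1)$ and almost every $y>0$,
\begin{equation}\label{line}
\int I_{\pm iy}(q)\,v\,\dd\mu_0=-\frac{\pi b^2w(y)}{2y}\,\Xi_v(y,q).
\end{equation}
The right side is continuous in $q$ with values in $L^1_{\rm loc}(0,\infty)$. By \eqref{bound} and Montel's theorem, the left side is then continuous in $q$ for every $y$. Using rational $q$, we conclude that for almost every $y$, \eqref{line} holds for all $q\in(0,1)$.

\emph{Step 3: the cross.} Fix $u\in\mc H_{-a}$ and set $G_u(p,q)=\int e^{pc}I_p(q)\,u\,\dd\mu_0$. For a rational number $y_0$, let $v_k=e^{iy_0c}(ic)^ku/k!$. The norm of $v_k$ in $\mc H_{-a/2}$ is $\mc O((2/a)^k)$. It follows that $\sum_k(a/4)^k\|\hat v_k(|y|)\|<\infty$ for almost every $y\in\R$. For $|y-y_0|<a/4$ we have $e^{iyc}u=\sum_k(y-y_0)^kv_k$ in $\mc H_{-a/2}$. Applying \eqref{line} to each $v_k$ and summing shows that $G_u(iy,\cdot)$ extends holomorphically to $\D$, for almost every $y\in\R$.

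We can now apply the cross theorem with $O_1=\{\Re p>-a/2\}$, with $E_1$ of full length in $i\R$, and with $O_2=\D$, $E_2=(0,1)$. On the right half-plane, $\omega_1$ is a bounded subharmonic function which vanishes almost everywhere on the boundary, so it is zero there. Also $\omega_2<1$ on $\D$. Hence $G_u$ extends holomorphically to $\{\Re p>0\}\times\D$.

The extension is determined by its values for $q\in(0,1)$, and these are continuous in $u$. By the closed graph theorem, $u\mapsto G_u$ is continuous for locally uniform convergence. Thus $e^{pc}I_p(q)$ extends as a weakly holomorphic, hence holomorphic, map into $\mc H_a$. Finally, $N$ is holomorphic and has no zeros for $\Re p>0$.
\end{proof}

\subsection{The first coefficients}
Write $J_p(q)=\sum_nj_n(p)q^n$. The limits below are taken in $L^1([-R,R]\times H^{-s}(\T),\dd c\otimes\P_\T)$, for every $R$. The process $h_t=e^{2t}h(\eta_t)$ is a martingale. Let
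\[\Theta_t(p)=\E^p[h_te^{-A_t}].\]
Lemmas \ref{lem:chi} and \ref{lem:approx}, with $t=T/4$, give
\[J_p(q)=U_p+\lambda(p)\,q\,\Theta_{T/4}(p)+\mc O(e^{-3T})+\mc O(Te^{-\delta pT/8}).\]
Since $\Theta_{T/4}=\mc O(e^{T/2})$, we get $j_0(p)=U_p$, that is $I_p(0)=N(p)\Psi_p$. If $p>64/\gamma$, both errors are $o(q)$, and therefore
\begin{equation}\label{j1}
j_1(p)=\lambda(p)\lim_{n\to\infty}\Theta_n(p).
\end{equation}

\begin{lemma}\label{lem:res}
We have $j_1(Q)=\dfrac{\pi\mu b}Q\,e^{\gamma c}\,U_{Q-\gamma}$.
\end{lemma}

\begin{proof}
We first extend \eqref{j1} to all $p>Q$. Realise all drifts with one Brownian motion. Let $D_p$ be the value of $e^{-\gamma c}A_1$ for the drift $-p$. It does not depend on $c$, and it increases to $D_Q$ as $p\downarrow Q$. Set
\[R_p(c,\varphi)=e^{-\gamma c}\,\E^p[h_1(e^{-A_1}-1)],\qquad r(\varphi)=\E[h_1D_Q].\]
For the stationary process, weighting by the GMC at $(t,\theta)$ shifts $\hat\eta_1(1)$ by $be^{-(1-t)}e^{-i\theta}$. As $\gamma Q=2+\gamma^2/2$, we find that $h_1D_Q$ is integrable and
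\begin{equation}\label{meanr}
\int r\,\dd\P_\T=2\pi\mu\int_0^1e^{-2t}\,e^2\,b^2e^{-2(1-t)}\,\dd t=2\pi\mu b^2 .
\end{equation}
By the martingale property, the Markov property at time $n$ and Girsanov's theorem,
\begin{equation}\label{incr}
\Theta_{n+1}(p)-\Theta_n(p)=\E^p\big[h_{n+1}(e^{-A_{n+1}}-e^{-A_n})\big]=e^{\gamma c}e^{-\gamma(p-Q)n}d_n(p),
\end{equation}
where $d_n(p)=\E^{p-\gamma}[e^{-A_n}R_p(c+B_n,\eta_n)]$. For $p\geq Q$ we have $|R_p|\leq\E[|h_1|D_Q]$, so $\|d_n(p)\|_1$ is bounded uniformly in $n,p,c$. The same bound holds with absolute values inside the expectations.

The middle term of \eqref{incr} is entire in $p$, if the drift is produced by the density $e^{-pB_{n+1}-p^2(n+1)/2}$. Adding $iy$ to a real $p$ multiplies the modulus of this density by $e^{y^2(n+1)/2}$. So $\Theta_n(p)$ converges locally uniformly in the domain $(\Im p)^2<2\gamma(\Re p-Q)$. By Lemma \ref{lem:holo}, \eqref{j1} holds in this domain. For $p>Q$ we thus have
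\begin{equation}\label{series}
j_1(p)=\lambda(p)\Big(h+e^{\gamma c}\sum_{n\geq0}e^{-\gamma(p-Q)n}d_n(p)\Big).
\end{equation}

We claim that $d_n(p)\to-2\pi\mu b^2\,U_{Q-\gamma}$ when $n\to\infty$ and $p\downarrow Q$ jointly. Indeed,
\[|R_p(c,\varphi)+r(\varphi)|\leq\E\Big[|h_1|\big(D_Q-D_p+D_Q\min(1,e^{\gamma c}D_Q)\big)\Big].\]
Since $Q-\gamma>0$, we have $B_n\to-\infty$ under $\E^{p-\gamma}$. Also $\eta_n$ is independent of $B_n$, and has law $\P_\T$ when $\varphi$ does. By dominated convergence we may replace $R_p(c+B_n,\eta_n)$ by $-r(\eta_n)$.

Next, $A_n$ with drift $\gamma-p$ and $A_{n/2}$ with drift $\gamma-Q$ have the same almost sure limit, by monotone convergence. The variables $r(\eta_n)$ are uniformly integrable. Therefore
\[d_n(p)=-\E^{Q-\gamma}\big[e^{-A_{n/2}}\,(e^{-n\mathbf P/2}r)(\eta_{n/2})\big]+o(1).\]
The claim follows from \eqref{meanr}, because $e^{-t\mathbf P}r\to\int r\,\dd\P_\T$ in $L^1(\P_\T)$.

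As $p\downarrow Q$, we have $\lambda(p)\sim-(p-Q)/Q$ and $(p-Q)\sum_ne^{-\gamma(p-Q)n}\to1/(2b)$. Since $j_1$ is continuous at $Q$, the lemma follows from \eqref{series} and the claim.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:hole}]
From \eqref{weights} and the value of $\kappa$,
\[\frac{N(Q-\gamma)}{N(Q)}=\frac{b^4}{1-b^2}\cdot\frac{\Gamma(2-b^2)}{\Gamma(2+b^2)}\cdot\frac{\pi^2\kappa^2}{\Gamma(1-b^2)^2}=\frac{\pi\mu b}Q .\]
By Lemma \ref{lem:res}, $\pl_qI_Q(0)=N(Q)e^{-Qc}j_1(Q)=N(Q-\gamma)\Psi_{Q-\gamma}$. This proves 2).

Suppose that 3) fails. Then $e^{Qc}(I_Q-qI_{Q-\gamma})/N(Q)-U_Q=\mc O(q^3)$ in $\mc H_a$, for every $a>0$. Take $a=\gamma/20$, and integrate over $c\in[-T/a-1,-T/a]$. On this interval the $L^1$ norm of the difference is $\mc O(e^{-5T})$. By \eqref{J}, the term $qe^{Qc}I_{Q-\gamma}$ is $\mc O(e^{-20T})$ there. By Lemma \ref{lem:approx} with $t=0$, both $J_Q-\chi_T$ and $U_Q-1$ are $\mc O(Te^{-5T})$. Hence $\|\chi_T-1\|_1=o(q^2)$ for $p=Q$, which contradicts Lemma \ref{lem:chi}.
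\end{proof}

\appendix

\section{Markov property along a seam}\label{app:markov}

\begin{proof}[Proof of Proposition \ref{prop:markov}]
We may assume that $S$ is connected. By Girsanov's theorem, $\mc M_{S,g_0}$ is a multiple of the law of $c+X+u_0$ under $e^{\sei c}\dd c\otimes\P$, where $\sei=\sei(S)$. The deterministic function $u_0$ is smooth apart from logarithmic singularities at the marked points. Let $\mc E_0$ be the space of smooth functions with compact support in $S\setminus\mc C$, with no condition on $\pl S$. Write $\bar f$ for the mean of $f$ on $S$. Then
\[\frac1{2\pi}\int_S\langle du_0,df\rangle\,\dd\mathrm v_{g_0}=-\frac Q{4\pi}\int_SK_{g_0}f\,\dd\mathrm v_{g_0}-\sei\bar f\qquad\text{for }f\in\mc E_0 .\]

\emph{Decomposition.} This step is the usual orthogonal decomposition of the GFF \cite{She}. Let $\mc E$ be the closure of $\mc E_0$ in $H^1(S)$. By conformal invariance of the energy and the Poincar\'e inequality on one of the $\D_j$, we have $1\notin\mc E$. Choose a continuous linear form $\ell$ on $H^1(S)$ with $\ell(1)=1$ and $\ell|_{\mc E}=0$.

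The field $X'=X-\ell(X)$ is the GFF with Cameron--Martin space $\ker\ell$. With $c'=c+\ell(X)$ we have $c+X=c'+X'$ and $c=c'+\bar X'$. So under $e^{\sei c}\dd c\otimes\P$, the field $X'$ is shifted by the function $u_1\in\ker\ell$ such that $\frac1{2\pi}\int\langle du_1,df\rangle=\sei\bar f$ for $f\in\ker\ell$.

For the Dirichlet inner product, $\ker\ell=\mc E^\perp\oplus\bigoplus_j\mc E_j$, where $\psi_j$ identifies $\mc E_j$ with the Cameron--Martin space of the GFF on $\D_j$. Hence
\[\phi=c'+X_{\mc C}+u_0+u_1+\sum_jX_j\circ\psi_j^{-1},\]
with $c'$, $X_{\mc C}$ and the $X_j$ independent. The field $X_{\mc C}$ is harmonic off $\mc C$, with Neumann condition on $\pl S$. Off $\mc C$ we also have $\Delta_{g_0}(u_0+u_1)=-\frac Q2K_{g_0}$, with Neumann condition. It follows that
\[H_j:=\phi\circ\psi_j+Q\log|d\psi_j|_{g_0}-X_j\]
is harmonic on $\D_j$ and depends only on $(c',X_{\mc C})$. If $\D_j=\D^+$, it extends to an even harmonic function on $\D$.

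The variable $W_{\mc C}$ does not change when an element of $\mc E_0$ is added to $\phi$. Expand $\sum_jX_j\circ\psi_j^{-1}$ in an orthonormal basis of $\mc E$ contained in $\mc E_0$. Kolmogorov's zero--one law then shows that $W_{\mc C}$ is almost everywhere a function of $(c',X_{\mc C})$.

\emph{Boundary values.} It remains to show that $H_j=P\tilde\varphi_j$ with $\tilde\varphi_j\in H^{-s}(\T)$. By Fourier expansion, this is equivalent to
\begin{equation}\label{growth}
\int_\D|\nabla H_j|^2(1-|z|)^{1+2s}\,\dd^2z<\infty .
\end{equation}
We drop the index of $\psi_j$ and view $\psi$ as a map from $\D$ to the double of $S$, by reflection if $\D_j=\D^+$. Fields are extended evenly, and $\hat{\mc C}$ is the double of $\mc C$. We have $H_j=c+X\circ\psi-X_j+u$ with $u=u_0\circ\psi+Q\log|d\psi|_{g_0}$.

Let $d=1-|z|$. Let $\vartheta_z$ be a smooth radial probability density on $B(z,d/2)$ with $\|\vartheta_z\|_{L^2}\leq C/d$. By the mean value property, $\nabla H_j(z)=\langle\nabla H_j,\vartheta_z\rangle$. For $f\in H^1(S)$, conformal invariance gives $|\langle\nabla(f\circ\psi),\vartheta_z\rangle|\leq C\|df\|_{L^2}/d$. So $\langle\nabla(X\circ\psi),\vartheta_z\rangle$ has variance at most $C/d^2$, and the same holds for $X_j$. Since $d^{2s-1}$ is integrable, these two terms contribute an almost surely finite amount to \eqref{growth}.

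It suffices now to prove $|\nabla u(z)|\leq C/d$. The area of $\psi(B(z,d))$ tends to $0$ as $d\to0$, uniformly in $z$, because $\psi(\D)$ has finite area. By the Cauchy--Schwarz inequality, some circle around $z$ with radius between $d/2$ and $3d/4$ has a short image. This image bounds a small disc. The image of the interior of the circle is a component of the complement of the curve and has small area, so it is that small disc.

Thus, for small $d$, the set $\psi(B(z,d/2))$ lies in one of finitely many fixed charts. In that chart, Koebe's theorems give
\[|\psi''(z)/\psi'(z)|\leq C/d,\qquad |\psi'(z)|\leq C\operatorname{dist}(\psi(z),\hat{\mc C})/d .\]
The marked points lie in $\mc C$, so $|du_0|\leq C/\operatorname{dist}(\cdot,\hat{\mc C})$. The bound on $\nabla u$ follows.
\end{proof}

\section{GMC estimates}\label{app:gmc}

We recall the theorem of Chhaibi and Najnudel \cite{CN}. Let $(\mathsf a_k)_{k\geq1}$ be independent rotation invariant random variables in $\D$, such that $|\mathsf a_k|^2$ has law ${\rm Beta}(1,k/b^2)$. Consider the GMC with parameter $b<1$ and mean $\dd\theta$ of the field with covariance $-2\log|e^{i\theta}-e^{i\theta'}|$. It has the law of
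\[2\pi\prod_{k\geq1}\frac{1-b^2/k}{1-|\mathsf a_k|^2}\]
times the probability measure with Verblunsky coefficients $\mathsf a_1,\mathsf a_2,\dots$. The first two Fourier coefficients of this probability measure satisfy $|y_1|=|\mathsf a_1|$ and $|y_2|=|\mathsf a_1^2+\mathsf a_2(1-|\mathsf a_1|^2)|$.

\begin{proof}[Proof of Lemma \ref{lem:chi}]
We have $\chi_T=\rho_T\,\E[Y^{-\nu}|\eta_0]/\E Y^{-\nu}$. By Jensen's inequality, $\|\chi_T\|_2^2\leq C\,\E[\rho_T(\eta_0)Y^{-2\nu}]$, where $\eta_0$ has law $\rho_T\P_\T$. This is finite by H\"older's inequality, because $Y$ has all negative moments and $\rho_T\in L^r(\P_\T)$ for $r<1+1/q$.

The joint eigenspaces of $\mathbf P$ and of the rotations are indexed by pairs of integers $k,\tilde k\geq0$. On such a space $\mathbf P=k+\tilde k$, and the rotation of angle $\theta$ acts by $e^{i(k-\tilde k)\theta}$. The function $\chi_T$ is rotation invariant and $\chi_{T+t}=e^{-t\mathbf P}\chi_T$. So $\chi_T$ is a power series in $q$ with constant term $1$, whose $k$-th coefficient lies in the space $(k,k)$. The space $(1,1)$ is spanned by $h$, and $\|h\|_2^2=1/4$. Moreover,
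\begin{equation}\label{modes}
\int\Big(|\hat\varphi(n)|^2-\frac1{2n}\Big)\chi_T\,\dd\P_\T=q^n\Big(\Q_T|\hat\eta_T(n)|^2-\frac1{2n}\Big).
\end{equation}

Let $\pl,\bar\pl$ be the derivatives with respect to $\hat\eta_T(n)$ and its conjugate. Then $|\pl Y|=b|y_n|Y$ and $\pl\bar\pl Y=b^2Y$. Gaussian integration by parts gives
\[\Q_T|\hat\eta_T(n)|^2=\frac1n+\frac{\E[\pl\bar\pl Y^{-\nu}]}{n^2\,\E Y^{-\nu}}=\frac1n+\frac{b^2\nu}{n^2}\big((\nu+1)\,\Q_T|y_n|^2-1\big).\]
Put $x=b^{-2}$. After weighting by $Y^{-\nu}$, the $\mathsf a_k$ remain independent and rotation invariant, and $|\mathsf a_k|^2$ has law ${\rm Beta}(1,kx+\nu)$. Hence $\Q_T|y_1|^2=1/(1+x+\nu)$ and $\Q_T|\hat\eta_T(1)|^2=Q/(Q+p)$. By \eqref{modes}, the coefficient of $q$ is $\lambda(p)h$.

For $p=Q$ we have $\nu=1+x$, and
\[\Q_T|y_2|^2=\frac1{(1+x)(3+2x)}+\frac{1+2x}{(3+2x)(2+3x)} .\]
This gives $\Q_T|\hat\eta_T(2)|^2-\frac14=Q^2/(2\cL)$, which is not zero. By \eqref{modes}, $h'\neq0$.
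\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Let $\vartheta=\delta/\gamma$, so that $\vartheta\leq1/4$ and $\vartheta\leq\nu/2$. From $1-e^{-x}\leq x^\vartheta$ we get $1-k_\nu(x)\leq Cx^{2\vartheta}$. By \eqref{J} and the remarks after it, the first norm in the statement equals
\[\Q_T\big[e^{-A_t}-k_\nu(\kappa L)e^{-A_T}\big]\leq\Q_T\big[(A_T-A_t)^\vartheta\big]+C\,\Q_T\big[L^{2\vartheta}\big].\]
Let $B^*=\sup_{r\geq t}B_r$. Since $B$ and $\eta$ are independent, the right side is at most
\[Ce^{\delta c}\,\E^p[e^{\delta B^*}]\;\Q_T\big[m([0,T])^\vartheta+Y^{2\vartheta}\big].\]
The variable $B^*-B_t$ is exponential of parameter $2p$ and independent of $B_t$. As $\delta\leq p$, we obtain $\E^p[e^{\delta B^*}]\leq2e^{-\delta pt/2}$.

The moment $\Q_T[Y^{2\vartheta}]$ is finite and independent of $T$. On $[0,T-1]$, the process $\eta$ has density $\chi_1(\eta_{T-1})$ with respect to the stationary process. By the Cauchy--Schwarz and Jensen inequalities, $\Q_T[m([0,T-1])^\vartheta]\leq\|\chi_1\|_2(2\pi T)^\vartheta$. The law of $m([T-1,T])$ does not depend on $T$. The bulk GMC near a Neumann boundary has finite moments of all positive orders less than $2/\gamma^2$ \cite{HRV,Huang}, in particular of order $1/2$. So $\Q_T[m([T-1,T])^\vartheta]$ is finite, by the Cauchy--Schwarz inequality. This bounds the first norm.

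For the second norm, $\eta$ is stationary, and the same estimates give
\[\E^p\big[(A_\infty-A_t)^\vartheta\big]\leq\sum_{k\geq0}\E^p\big[(A_{t+k+1}-A_{t+k})^\vartheta\big]\leq Ce^{\delta c}\sum_{k\geq0}e^{-\delta p(t+k)/2}.\qedhere\]
\end{proof}

\end{document}
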